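# Superfield approach to co-BRST symmetry for Abelian p-forms: arbitrary rank and positivity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study a free Abelian $p$-form in $D=2p$ dimensions, and a $p$-form together with a $(D-p)$-form in any dimension. For every $p$ we construct a single local Lagrangian with off-shell nilpotent (anti-)BRST and (anti-)co-BRST symmetries. They obey the de Rham type algebra without any Curci-Ferrari restriction. All four symmetries and their bosonic anticommutator are translations on one supermanifold, where the horizontality and dual horizontality conditions hold together. We then show that, for $D>2$, this algebra forces physical states of negative norm in every covariant gauge with positive gauge parameter. In the Landau gauge we construct, for every $p$, a model with the same algebra whose BRST cohomology consists exactly of the transverse states of positive norm.

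## 1 Introduction

Malik [1] gave a superfield description of four nilpotent symmetries of the free Abelian gauge theory in two dimensions. The (anti-)BRST transformations follow from the horizontality condition, and the (anti-)co-BRST transformations from a dual condition. Each pair acts by translations on a $(2+2)$-dimensional supermanifold, but the two pairs need different superfield expansions.

The symmetries were later found for a 2-form in four dimensions [2,3] and a 3-form in six [4]. They were also found for a combined system in three dimensions [5] and for Stückelberg-modified theories [6,7]. Kumar, Krishna, Shukla and Malik conjectured that they exist for every $p$-form in $D=2p$ [4]. To our knowledge, explicit models have so far been built one rank at a time, up to $p=3$ (see the account in [7]). The higher-rank models of [3,4] use coupled Lagrangians and Curci-Ferrari restrictions. They also contain extra fields with negative kinetic terms, which have been discussed as phantom fields [6,7].

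Let $A$ be the gauge field, $C$ and $\bar C$ its ghost and antighost, and $J$ the Hodge star acting on $A$. We look for local symmetries with

$$
s_bA=dC,\qquad s_{ab}A=d\bar C,\qquad s_{ad}A=J^{-1}dC,\qquad s_dA=-J^{-1}d\bar C ,\tag{1.1}
$$

which obey, off shell,

$$
\{s_b,s_d\}=\{s_{ab},s_{ad}\}\equiv s_w,\qquad \text{all other anticommutators and all squares vanish.}\tag{1.2}
$$

The two expressions for $s_w$, together with nilpotency, show that $s_w$ commutes with all four generators. Thus (1.2) is the algebra that [1] compares with that of $(d,\delta,\Delta)$. Reversing the sign of $s_d$ gives the convention of [3].

*The present paper realizes (1.1) and (1.2) for every rank, and determines in which covariant gauges $\alpha\ge0$ they are compatible with a positive physical space.* Here $\alpha$ is the gauge parameter. For $D>2$ the answer is the Landau gauge $\alpha=0$, and no other.

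Several ingredients are known. The horizontality method goes back to [8], and the ghost towers of Section 2 to [9–11]. Their $Sp(2)$ and $OSp$ covariant forms are studied in [12,13]. The doubling of fields in Section 3 generalizes the pair $\phi_1,\phi_2$ of [2–4]. Section 6 adapts the chains of extra ghosts of [11,12] and uses a Stückelberg field.

Section 2 fixes the notation and derives the towers. Section 3 proves the conjecture of [4], including the discrete duality, and Section 4 gives the joint superfield formulation. The obstruction for $\alpha>0$ is proved in Section 5, and the model with positive physical space is built in Section 6. Section 7 contains concluding remarks, including a correction concerning the Hodge decomposition of states.

## 2 Preliminary: (anti-)BRST symmetries of a p-form

Spacetime is an oriented Lorentzian manifold of signature $(-,+,\dots,+)$. Statements about states refer to Minkowski space. For $\ell$-forms we put

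$$
(X,Y)=-\frac1{\ell!}X_{\mu_1\dots\mu_\ell}Y^{\mu_1\dots\mu_\ell}.
$$

The operator $\delta$ is the formal adjoint of $d$, and $\Delta=d\delta+\delta d$. The sign $\simeq$ denotes equality up to a divergence. Odd transformations act from the left on the components of forms, and commute with $d$ and $\delta$. Forms of negative degree are zero. The factors of $i$ in [1] are absorbed in the ghosts.

For $D=2p$, $A$ is a $p$-form and $J=*$. For general $D$ and $1\le p\le D-1$, $A$ is a pair consisting of a $p$-form and a $(D-p)$-form, and $J$ applies $*$ and exchanges the two members. Every field below is then a pair, and statements about degrees apply to each member. In both cases

$$
J^2=\pm1,\qquad J^\dagger=-J^{-1},\qquad \delta Jd=0,\qquad dJ\delta=0,\qquad Jd\delta=\delta dJ .\tag{2.1}
$$

In particular $(\delta JA,\delta JA)\simeq-(dA,dA)$. We write $n_T$ for the number of transverse polarizations. It is $\binom{D-2}{p}$ for a single form, and the sum of the two such numbers for a pair. It is positive whenever $D>2$.

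A *tower of rank $q$* consists of forms $Y_{mn}$ of degree $q-m-n$ and forms $N_{mn}$ of degree $q-1-m-n$, with $m,n\ge0$. Relative to the top component $Y_{00}$, both have ghost number $m-n$ and parity $m+n$. They transform as

$$
\begin{aligned}
SY_{mn}&=dY_{m+1,n}+nN_{m,n-1}, & SN_{mn}&=-dN_{m+1,n},\\
\bar SY_{mn}&=dY_{m,n+1}-mN_{m-1,n}, & \bar SN_{mn}&=-dN_{m,n+1}.
\end{aligned}\tag{2.2}
$$

Substitution gives $S^2=\bar S^2=\{S,\bar S\}=0$. The operator $\omega=S\bar S$ acts by

$$
\omega Y_{mn}=(m+n+1)\,dN_{mn},\qquad \omega N_{mn}=0 .\tag{2.3}
$$

Let $u,v$ be commuting variables, which represent the differentials of two Grassmann coordinates. Put $\mathcal Y_j=\sum_{m+n=j}u^mv^nY_{mn}/(m!\,n!)$. Then (2.2) implies the horizontality condition in components,

$$
(uS+v\bar S)\,\mathcal Y_j=(j+1)\,d\mathcal Y_{j+1},\qquad j\ge0 .\tag{2.4}
$$

Conversely, suppose that nilpotent operators $S,\bar S$ satisfy (2.4), and let $\mathcal Y=\sum_j\mathcal Y_j$. Euler's identity gives

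$$
u\,(S\mathcal Y-d\partial_u\mathcal Y)+v\,(\bar S\mathcal Y-d\partial_v\mathcal Y)=0 .
$$

The two brackets therefore equal $v\mathcal N$ and $-u\mathcal N$ for a unique polynomial $\mathcal N$. Nilpotency then gives $S\mathcal N=-d\partial_u\mathcal N$ and $\bar S\mathcal N=-d\partial_v\mathcal N$. These four relations are (2.2). *Horizontality is thus equivalent to the tower transformations.*

Now take a tower of rank $p$ with a bosonic top component, and call its fields $C_{mn}$ and $B_{mn}$. We abbreviate $A=C_{00}$, $C=C_{10}$, $\bar C=C_{01}$ and $B=B_{00}$. The Feynman gauge Lagrangian is

$$
\mathcal L_F=\sum_{m,n}w_{mn}\Big[\tfrac12(dC_{mn},dC_{nm})+(B_{mn},\delta C_{nm})-\tfrac12(B_{mn},B_{nm})\Big],\tag{2.5}
$$

$$
w_{mn}=\frac{(-1)^{m+(m+n)(m+n+1)/2}}{m!\,n!}.
$$

The weights satisfy $w_{nm}=(-1)^{m+n}w_{mn}$ and $(n+1)w_{m,n+1}=-w_{nm}$. The first identity lets us place the varied field in the first slot of each term. Using $(dX,\delta Y)\simeq0$ and relabelling the sums, we obtain

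$$
S\mathcal L_F\simeq\sum_{m,n}\big[(n+1)w_{m,n+1}+w_{nm}\big]\big[(dB_{mn},dC_{n+1,m})+(B_{mn},dB_{n+1,m})\big]=0 .\tag{2.6}
$$

The reflection

$$
\rho:\quad C_{mn}\mapsto(-1)^nC_{nm},\qquad B_{mn}\mapsto(-1)^nB_{nm}\tag{2.7}
$$

preserves $\mathcal L_F$ and satisfies $\rho S=\bar S\rho$. Hence $\bar S\mathcal L_F\simeq0$ as well.

## 3 (Anti-)co-BRST and discrete symmetries for arbitrary rank

To each field $f$ of the tower, of ghost number $g$, we associate a primed field:

$$
f'=f\ \ (g>0),\qquad f'=-f\ \ (g<0),\qquad A'=JA .\tag{3.1}
$$

For $g=0$ and $f\neq A$, the primed field $f'$ is a new independent field. We call $f$ *old* and $f'$ *new* in this case. A prime on an expression means that every field in it is primed. Define

$$
s_bf=Sf,\qquad s_{ab}f=\bar Sf,\qquad s_{ad}f'=(Sf)',\qquad s_df'=(\bar Sf)' .\tag{3.2}
$$

In addition, $s_b$ and $s_{ab}$ annihilate the new fields, while $s_d$ and $s_{ad}$ annihilate the old ones. These rules include (1.1).

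Split $\mathcal L_F=\tfrac12(dA,dA)+\mathcal L_0+\mathcal L_{gh}$, where $\mathcal L_{gh}$ contains the terms with $m\neq n$. Then $\mathcal L_{gh}'=-\mathcal L_{gh}$, and $\mathcal L_0$ depends on $A$ only through $\delta A$. Our Lagrangian is

$$
\mathcal L=(\mathcal L_0+\mathcal L_{gh})-\mathcal L_0'\;=\;\mathcal L_0-(\mathcal L_0+\mathcal L_{gh})' .\tag{3.3}
$$

By Section 2, the bracket in the first form is invariant under $s_b$ and $s_{ab}$, since $dA$ is invariant by itself. The term $\mathcal L_0'$ contains only new fields and $\delta JA$, so it is invariant by (2.1). The second form gives the invariance under $s_d$ and $s_{ad}$ in the same way.

Eliminating $B'$ produces $-\tfrac12(\delta JA,\delta JA)\simeq\tfrac12(dA,dA)$. Thus (3.3) is the Feynman gauge theory together with the decoupled fields $C'_{mm}$ and $B'_{mm}$, $m\ge1$. For $p=1$ it is the model of [1]. For $p=2$ the fields $C_{11}$ and $C'_{11}$ are the two scalars of [3].

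We now check the algebra. The pair $(s_b,s_{ab})$ acts as $(S,\bar S)$ on the unprimed tower, and $(s_{ad},s_d)$ does so on the primed tower. Each pair is therefore nilpotent and anticommuting.

For the mixed products, note that $A$ never occurs on the right-hand side of (2.2). On unprimed fields with $g\ne0$ we have $s_{ad}=S$ and $s_d=\bar S$, with two exceptions:

$$
s_{ad}f=-(Sf)'\quad(g=-1),\qquad s_df=(\bar Sf)'\quad(g=1).
$$

On new fields, $s_{ad}f'=Sf$ and $s_df'=-\bar Sf$. It follows that $s_bs_{ad}$ and $s_{ad}s_b$ either annihilate a field or act on it through $S^2=0$. Likewise $s_ds_{ab}$ and $s_{ab}s_d$ either annihilate it or act through $\bar S^2=0$. The other four products are:

| field | $s_bs_d$ | $s_ds_b$ | $s_{ab}s_{ad}$ | $s_{ad}s_{ab}$ |
|---|---|---|---|---|
| $f$, $\lvert g\rvert\ge2$ | $\omega f$ | $-\omega f$ | $-\omega f$ | $\omega f$ |
| $f$, $g=1$ | $0$ | $-\omega f$ | $-\omega f$ | $0$ |
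| $f$, $g=-1$ | $\omega f$ | $0$ | $0$ | $\omega f$ |
| old $f$ | $0$ | $-(\omega f)'$ | $0$ | $-(\omega f)'$ |
| new $f'$ | $-\omega f$ | $0$ | $-\omega f$ | $0$ |
| $A$ | $-J^{-1}dB$ | $-dB'$ | $-J^{-1}dB$ | $-dB'$ |

In each row the first two entries have the same sum as the last two. This proves (1.2), and it gives in particular

$$
s_wA=-dB'-J^{-1}dB .\tag{3.4}
$$

By (2.3), $s_w$ maps every field to derivatives of the $B_{mn}$ and $B'_{mn}$, and annihilates these. Hence $s_w^2$ vanishes on each field.

Finally, let $\sigma$ send each unprimed field $f$ to $f'$, and each new field $f'$ to $J^2f$. Then $\sigma$ exchanges $\mathcal L_0$ with $\mathcal L_0'$ and reverses $\mathcal L_{gh}$, so $\sigma\mathcal L=-\mathcal L$. By (3.2), $\sigma s_b=s_{ad}\sigma$ and $\sigma s_{ab}=s_d\sigma$. Extend $\rho$ to the new fields by (2.7), and let $\star$ be $\sigma\rho$ followed by multiplication of every field by $i$. Since $\mathcal L$ is quadratic,

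$$
\star\mathcal L=\mathcal L,\qquad s_d=\star\,s_b\,\star^{-1}.\tag{3.5}
$$

This is the analogue of $\delta=\pm*d*$.

*For every $p$, the single Lagrangian (3.3) has the symmetries (1.1), the algebra (1.2) and the duality (3.5). No field equation or Curci-Ferrari restriction is used.* This proves the conjecture of [4], on any oriented Lorentzian manifold.

## 4 Superfield formulation for all five symmetries

Since $s_w\neq0$, the four odd symmetries cannot all be represented by anticommuting coordinate derivatives. We therefore adjoin to spacetime four Grassmann coordinates $\theta^r$, with $r=b,ab,d,ad$, and one even coordinate $z$. Write (1.2) as $\{s_r,s_{r'}\}=g_{rr'}s_w$, and define

$$
\Phi[f]=E\,f,\qquad E=\exp(\theta^rs_r+z\,s_w),\qquad 
\nabla_r=\frac{\partial}{\partial\theta^r}+\tfrac12g_{rr'}\theta^{r'}\frac{\partial}{\partial z}.\tag{4.1}
$$

Because $s_w$ is central, $\partial E/\partial\theta^r=E\,(s_r-\tfrac12g_{rr'}\theta^{r'}s_w)$. Hence

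$$
\nabla_r\Phi[f]=\Phi[s_rf],\qquad \partial_z\Phi[f]=\Phi[s_wf],\qquad \{\nabla_r,\nabla_{r'}\}=g_{rr'}\partial_z .\tag{4.2}
$$

The restrictions of $\Phi$ to the planes $(\theta^b,\theta^{ab})$ and $(\theta^d,\theta^{ad})$ are the two separate types of expansion used in [1].

Take commuting variables $u,v,u',v'$, and let $\deg$ be the form degree on spacetime. Define

$$
\tilde d=d+(u\nabla_b+v\nabla_{ab})(-1)^{\deg},\qquad 
\tilde\delta=\delta+(u'\nabla_{ad}+v'\nabla_d)(-1)^{\deg}.\tag{4.3}
$$

The factor $(-1)^{\deg}$ anticommutes with $d$ and $\delta$. Therefore (4.2) gives

$$
\tilde d^{\,2}=\tilde\delta^{\,2}=0,\qquad \tilde\Delta\equiv\{\tilde d,\tilde\delta\}=\Delta+(uv'+vu')\,\partial_z .\tag{4.4}
$$

The bosonic symmetry is thus a component of the super Laplacian. No Hodge star on the Grassmann directions is needed.

Let $\mathcal C_j(u,v)$ and $\mathcal C'_j(u',v')$ be the generating polynomials of the $C_{mn}$ and $C'_{mn}$, formed as in (2.4). Put

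$$
\tilde A=\sum_jc_j\,\Phi[\mathcal C_j],\qquad \tilde A^\vee=\sum_jc_j^\vee\,*\Phi[\mathcal C'_j],\tag{4.5}
$$

with $c_0=1$ and $c_0^\vee=J^2$, so that both superforms begin with $\Phi[A]$. Define signs $\epsilon_\ell$ by $\delta*=\epsilon_\ell*d$ on $\ell$-forms, and choose

$$
c_{j+1}=-(-1)^{p-j}(j+1)\,c_j,\qquad c^\vee_{j+1}=-\epsilon_{p-j-1}(-1)^{D-p+j}(j+1)\,c^\vee_j .
$$

Consider the conditions

$$
\tilde d\tilde A=d\,\Phi[A],\qquad \tilde\delta\tilde A^\vee=\delta\,\Phi[A].\tag{4.6}
$$

At order $j+1$ in the commuting variables, they are precisely (2.4) for the unprimed and the primed tower. Hence they hold. Conversely, by Section 2 they determine the transformations (3.2).

*The five symmetries are translations of one set of superfields, and the horizontality and dual horizontality conditions hold together on that superspace.*

## 5 Negative-norm states for positive gauge parameter

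The field $C'_{11}$ in (3.3) has a kinetic term of the wrong sign. We show that no other choice of ghosts or auxiliary fields can avoid negative norms, as long as $\alpha>0$.

Consider any free, local, translation-invariant theory with finitely many fields and an invertible kinetic operator. Fix a spatial momentum $\mathbf k\ne0$. The one-particle states of this momentum, including any dipole modes, form a finite-dimensional space $\mathcal H=\bigoplus_g\mathcal H^g$. It carries a nondegenerate Hermitian form, which pairs ghost number $g$ with $-g$. Inner products of states created by fields are the residues of their propagators at positive energy.

We make two assumptions.

**(a)** The transformations $s_b$ and $s_{ad}$ act on $A$ as in (1.1). They are generated by Hermitian charges of ghost number one, which annihilate the vacuum and obey $Q_b^2=Q_{ad}^2=\{Q_b,Q_{ad}\}=0$.

**(b)** The propagator of $A$ is that of a covariant gauge,

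$$
G=\frac{\delta d+\alpha\,d\delta}{\Delta^2}.\tag{5.1}
$$

For real $\tau$, the charge $Q_\tau=Q_b+\tau Q_{ad}$ is Hermitian and nilpotent. It transforms $A$ into $(1+\tau J^{-1})dC$. The field

$$
F_\tau=d\,(1-\tau J^{-1})A\tag{5.2}
$$

is therefore invariant, because its variation is $(1-\tau^2J^{-2})\,ddC=0$.

From (2.1) and (5.1) we find

$$
dG\delta=\frac{d\delta}{\Delta},\qquad dJ^{-1}G\delta=0,\qquad 
J^{-1}G(J^{-1})^\dagger=-\frac{d\delta+\alpha\,\delta d}{\Delta^2}.
$$

Hence

$$
\langle F_\tau F_\tau\rangle=(1-\alpha\tau^2)\,\langle dA\;dA\rangle .\tag{5.3}
$$

The last factor is the usual field-strength propagator, whose residue is positive semidefinite of rank $n_T$. If $\alpha\tau^2>1$, the states created by $F_\tau$ thus contain a negative definite subspace of dimension $n_T$. This subspace is $Q_\tau$-closed. It injects into the cohomology $H^0(Q_\tau)$, since exact states have zero norm.

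It remains to return from $Q_\tau$ to $Q_b$. Let $\nu$ be the negative index of the form on $\mathcal H^0$, and let $r(\tau)$ be the dimension of $I_\tau=Q_\tau\mathcal H^{-1}$. The subspace $I_\tau$ is null, and its orthogonal complement in $\mathcal H^0$ is the kernel of $Q_\tau$. So the form on $H^0(Q_\tau)=I_\tau^\perp/I_\tau$ has negative index $\nu-r(\tau)$.

A minor of $Q_\tau$ that is nonzero at $\tau=0$ is a nonzero polynomial in $\tau$. Therefore $r(\tau)\ge r(0)$ for all but finitely many $\tau$. If $\alpha>0$, we can choose such a $\tau$ with $\alpha\tau^2>1$, and then

$$
\nu-r(0)\;\ge\;\nu-r(\tau)\;\ge\;n_T .\tag{5.4}
$$

*Under (a) and (b) with $\alpha>0$, the BRST cohomology at ghost number zero contains at least $n_T$ independent states of negative norm at each momentum.*

For $p=2$ in four dimensions we have $n_T=1$, and the field $C'_{11}$ supplies this state. The phantom pseudo-scalar of [3] is therefore not an accident of that construction. The two-dimensional model of [1] escapes only because $n_T=0$.

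A duality that sends $A$ to $JA$ and reverses $\mathcal L$ requires $JGJ^\dagger=-G$, that is, $\alpha=1$. For $D>2$, a model with positive physical space must give up this discrete symmetry.

## 6 A model with positive physical space in the Landau gauge

The idea is to treat the ghost, the antighost and the two auxiliary fields as four gauge fields of rank $p-1$. We then fix their gauge freedom in a way that respects the symmetries acting between them.

### Fields and symmetries

Call $X$ a *free quartet* if $X$, $SX$, $\bar SX$ and $S\bar SX$ are independent fields. We start with:

- the field $A$ and a bosonic $(p-1)$-form $H$, both annihilated by $S$ and $\bar S$;
- three towers of rank $p-1$, with top components $C,\bar C,B$ of ghost numbers $1,-1,0$;
- free quartets $X_{mn}$ of degree $p-2-m-n$, ghost number $m-n$ and parity $m+n$.

Let $\mathcal X_j$ be the generating polynomials of the $X_{mn}$. The expressions

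$$
\mathcal Y_0=H+d\mathcal X_0,\qquad \mathcal Y_j=d\mathcal X_j+\frac1j\,(uS+v\bar S)\mathcal X_{j-1}\quad(j\ge1)\tag{6.1}
$$

satisfy (2.4). By Section 2 they define a fourth, composite tower, with top component $\mathcal B=H+dX_{00}$. Let $V_{mn}$ be the multiplet formed by the fields $Y_{mn}$ of the four towers, so that $V_{00}=(C,\bar C,B,\mathcal B)$.

Define four odd operators $t_r$. They act on $A$ by the formulas (1.1), and they annihilate $H$ and the quartets $X_{mn}$. On $V_{00}$ their only nonzero actions are

$$
t_b\bar C=B,\qquad t_{ab}C=-B,\qquad t_{ad}\bar C=-\mathcal B,\qquad t_dC=-\mathcal B .\tag{6.2}
$$

On the components $Y_{mn}$ and $N_{mn}$ of the towers they act by the same matrices, multiplied by $(-1)^{m+n}$. This sign makes them anticommute with $S$ and $\bar S$ on the towers. They also do so on $A$, since $dC$ and $d\bar C$ are annihilated by $S$ and $\bar S$.

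Any product of two $t_r$ vanishes on the towers. On $A$, (6.2) gives

$$
\{t_b,t_d\}A=\{t_{ab},t_{ad}\}A=-d\mathcal B-J^{-1}dB ,
$$

and all the other anticommutators vanish. So the $t_r$ obey (1.2).

Next we add the gauge-fixing fields. Call each $V_{mn}$ and each $X_{mn}$ a *head*. To a head $U_0$ of degree $\ell$ attach a chain $U_1,\dots,U_\ell$ of multiplets of free quartets. For each component $U_{i,a}$ there is one component $U_{i+1,a}$. It has the same parity $|a|$, the opposite ghost number, and degree lower by one.

The action of $t_r$ on a chain is defined recursively:

$$
t_rU_{i,a}=\sum_bT_{ab}U_{i,b}\quad\Longrightarrow\quad t_rU_{i+1,b}=-\sum_a(-1)^{|a|}T_{ab}U_{i+1,a}.\tag{6.3}
$$

It extends to the rest of each quartet by anticommutation with $S$ and $\bar S$. Products of two $t_r$ again vanish. By (6.3), every $t_r$ annihilates

$$
\Gamma=\sum_{\rm chains}\ \sum_{i,a}(U_{i+1,a},\delta U_{i,a}).\tag{6.4}
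$$

The model is

$$
\mathcal L=(B,\delta A)-(H,\delta JA)+\tfrac12(H,H)-(d\bar C,dC)+S\bar S\,\Gamma ,\tag{6.5}
$$

$$
s_b=t_b+S,\qquad s_{ab}=t_{ab}+\bar S,\qquad s_d=t_d,\qquad s_{ad}=t_{ad}.\tag{6.6}
$$

For $p=2$, for example, there is one scalar quartet $X_{00}$, and $\Gamma$ consists of four terms that pair scalar quartets with $\delta C$, $\delta\bar C$, $\delta B$ and $\delta\mathcal B$.

The operators (6.6) obey (1.1) and (1.2), because the $t_r$ do and because they anticommute with $S$ and $\bar S$. The last term of (6.5) is invariant under $S$, $\bar S$ and every $t_r$. The other terms are invariant under $S$ and $\bar S$, which shift $C,\bar C,B$ by exact forms. Their variations under $t_b,t_{ab},t_{ad},t_d$ are, respectively,

$$
\begin{gathered}
(B,\delta dC)-(dB,dC),\qquad (B,\delta d\bar C)-(d\bar C,dB),\\
-(H,\delta dC)+(d\mathcal B,dC),\qquad (H,\delta d\bar C)-(d\bar C,d\mathcal B).
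\end{gathered}
$$

Each is a divergence, since $d\mathcal B=dH$. All four operators (6.6) are therefore symmetries.

Section 4 applies to this model too. Write $\mathcal Y^C_j$ and $\mathcal Y^{\bar C}_j$ for the polynomials of the first two towers, and take

$$
\mathcal C_0=A,\qquad \mathcal C_j=\frac{u\mathcal Y^C_{j-1}+v\mathcal Y^{\bar C}_{j-1}}{j}\quad(j\ge1),
$$

$$
\mathcal C'_0=JA,\qquad \mathcal C'_1=u'C-v'\bar C,\qquad \mathcal C'_j=0\quad(j\ge2).
$$

By (6.2), these satisfy (2.4) for the pairs $(s_b,s_{ab})$ and $(s_{ad},s_d)$, respectively. So both conditions (4.6) hold.

### The gauge is completely fixed

Work at a complex momentum with $k^2\neq0$. Every form then splits into an exact part, marked $e$, and a coexact part, marked $c$. The operator $d$ maps coexact forms isomorphically onto exact forms of the next degree.

In a tower, (2.2) and (2.3) give

$$
\begin{gathered}
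SY^e_{m-1,n}=dY^c_{mn}+nN^e_{m-1,n-1},\qquad \bar SY^e_{m,n-1}=dY^c_{mn}-mN^e_{m-1,n-1},\\
S\bar SY^e_{mn}=(m+n+1)\,dN^c_{mn}.
\end{gathered}\tag{6.7}
$$

For $m,n\ge1$, the first two equations can be solved for $Y^c_{mn}$ and $N^e_{m-1,n-1}$, since $m+n\ne0$. If exactly one index is zero, only one of them occurs, and it determines $Y^c_{mn}$. Each of the three independent towers is thus parametrized by $Y^c_{00}$ and by the free quartets generated by the $Y^e_{mn}$.

In the composite tower, (6.1) shows that $Y^e_{mn}$ equals $dX^c_{mn}$ plus terms made from $H$ and the quartets of the $X^e$. We may therefore trade the quartets of $X^c_{mn}$ for those of $Y^e_{mn}$.

The variables now fall into two groups. The first consists of $A,H,B^c,C^c,\bar C^c$. The second consists of the free quartets generated by $U_i^e$ for $i\ge0$ and by $U_i^c$ for $i\ge1$.

The term $S\bar S\Gamma$ involves only the second group. The form $\Gamma$ pairs its generators perfectly, $U^c_{i+1}$ with $U^e_i$. For such a pair $y,y'$,

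$$
S\bar S(y,y')=(S\bar Sy,y')\pm(Sy,\bar Sy')\pm(\bar Sy,Sy')+(y,S\bar Sy')
$$

is nondegenerate on the two quartets. The remaining terms of (6.5) involve only the first group. After $H$ is eliminated they become

$$
\tfrac12(dA,dA)+(B^c,\delta A)-(d\bar C^c,dC^c).\tag{6.8}
$$

This is nondegenerate, and it gives the propagator (5.1) with $\alpha=0$.

The kinetic operator $K$ of (6.5) is therefore invertible whenever $k^2\ne0$. Its determinant is a polynomial that vanishes only on the cone $k^2=0$, so it divides a power of $k^2$. By Cramer's rule, $KR=\Delta^M$ for some differential operator $R$ and some integer $M$.

### The physical states

Put $\mathcal L_{cl}=-(H,\delta JA)+\tfrac12(H,H)$, which is the first-order form of $\tfrac12(dA,dA)$. Since $t_r\Gamma=0$,

$$
\mathcal L\simeq\mathcal L_{cl}+s_b\big[(\bar C,\delta A)+\bar S\Gamma\big]\simeq\mathcal L_{cl}-s_{ab}\big[(C,\delta A)+S\Gamma\big].\tag{6.9}
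$$

A triangular change of variables, local in both directions, arranges most fields in pairs $(f,s_bf)$. The fields $f$ are:

- $Z$ and $\bar SZ$, for every free quartet $Z$;
- all fields of the $\bar C$ tower, whose partners replace the $B$ tower;
- the $Y_{mn}$ of the $C$ tower with $n\ge1$, whose partners replace the $N_{m,n-1}$.

What remains is $H$, $A$ and the fields $Y^C_{m0}$. They transform as $s_bH=0$, $s_bA=dC$ and $s_bY^C_{m0}=dY^C_{m+1,0}$. So (6.5) is a gauge fixing of the $p$-form theory with only trivial pairs added.

To compute the cohomology on states, fix $\mathbf k\neq0$. Let all field components lie in the space $\mathcal E$ of functions

$$
P(x^0)\,e^{i\mathbf k\cdot\mathbf x-i|\mathbf k|x^0},\qquad P\ \text{a polynomial}.
$$

The operator $\Delta$ is onto on $\mathcal E$, and hence so is $K$. The kernel of $K$ is the space of positive-frequency solutions. Up to complex conjugation it is dual to $\mathcal H$, so their cohomologies have the same dimension.

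BRST invariance says that $K$ is a chain map from the complex of fields to its formal adjoint. Since $K$ is onto, its kernel has the same cohomology as its mapping cone, which is the antifield complex. Equation (6.9) says that $K$ is chain homotopic to the kinetic operator of $\mathcal L_{cl}$. The two mapping cones are therefore isomorphic.

In the cone for $\mathcal L_{cl}$, the trivial pairs contribute nothing. Neither does the invariant auxiliary field $H-\delta JA$. Writing $\Omega^\ell$ for the $\ell$-forms with components in $\mathcal E$, we are left with

$$
\Omega^0\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{p}\xrightarrow{\delta d}\Omega^{p}\xrightarrow{\delta}\cdots\xrightarrow{\delta}\Omega^0 .\tag{6.10}
$$

The complexes of $d$ and of $\delta$ are exact on $\mathcal E$, because a spatial derivative is invertible there. The sequence is also exact at the second $\Omega^p$. Indeed, if $\delta j=0$, then $j=\delta Z$ for some $Z$. Writing $Z=\Delta Z_1$ gives $j=\delta d(\delta Z_1)$.

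The only cohomology is at the first $\Omega^p$, in ghost number zero. It consists of the solutions of $\delta dA=0$ modulo gauge transformations. In the Coulomb gauge these are the $n_T$ transverse plane waves.

The field $dA$ is $s_b$-invariant, and by (6.8) it has the usual propagator. It thus creates a positive definite space of $n_T$ closed states, which must be the whole cohomology. By the Künneth formula, the cohomology of the Fock space is the Fock space of these states. The same proof applies to $s_{ab}$, with the second form of (6.9) and with the roles of $C$ and $\bar C$, and of $m$ and $n$, exchanged.

*For every $p$, the local covariant Lagrangian (6.5) has the symmetries (1.1), the off-shell algebra (1.2) and the superfield description of Section 4. Its BRST and anti-BRST cohomologies at nonzero momentum consist exactly of the transverse states, and these have positive norm.*

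## 7 Conclusions

The superfield picture of [1] extends to Abelian forms of every rank, with all five symmetries acting on one supermanifold. For $D>2$ and covariant gauges $\alpha\ge0$, Sections 5 and 6 settle the question of positivity. The algebra (1.1), (1.2), with Hermitian charges, admits a positive physical space if and only if $\alpha=0$. The Feynman gauge model keeps the discrete duality and necessarily has negative-norm states. The Landau gauge model gives up the duality and describes the ordinary gauge field alone.

The analogy with differential geometry is algebraic, and it does not extend to the Hodge decomposition of states asserted in Eq. (1.1) of [1]. Suppose that every state of $\mathcal H$ were a sum of a $Q_b$-exact state, a $Q_d$-exact state and a state annihilated by both charges. Then $Q_b\mathcal H=Q_bQ_d\mathcal H$ and $Q_d\mathcal H=Q_dQ_b\mathcal H$. With $Q_w=\{Q_b,Q_d\}$, this gives

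$$
Q_w\,Q_b\mathcal H=Q_bQ_dQ_b\mathcal H=Q_b\mathcal H .\tag{7.1}
$$

In both of our models $s_w^2$ annihilates every field, so $Q_w^2=0$ on $\mathcal H$. Equation (7.1) would then force $Q_b\mathcal H=0$. This is false, because $dC=s_bA$ creates nonzero states. The argument includes the two-dimensional model of [1]. A true decomposition is obtained with a different, non-covariant co-BRST operator, namely the adjoint of $Q_b$ for an auxiliary positive metric [14,15].

We have not treated gauges with $\alpha<0$, the massive models of [6,7], or interactions. It would be interesting to know whether the construction of Section 6 also removes the phantom fields from the massive models.
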